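\documentclass[a4paper,fleqn]{cas-sc}
\usepackage[numbers]{natbib}
\newtheorem{theorem}{Theorem}

\begin{document}

\shorttitle{Non-integrability of a shifted nonlocal NLS equation}
\title[mode=title]{Non-integrability and Hirota solutions of a space-time shifted nonlocal nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhou and Yu [Appl. Math. Lett. 178 (2026) 109937] described the equation $iq_t=q_{xx}-2\sigma q^2\bar q(x_0-x,t_0+\lambda t)$, $\lambda=\pm1$, as integrable. Pekcan showed that it is a reduction of the NLS system only for $\lambda=1$, $t_0=0$, and left its integrability for $\lambda=-1$ open. We prove that for all other parameter values it has no nontrivial local conservation law and no symmetry of order three or more. The same holds for every inconsistent shifted reduction of the NLS system. For $\lambda=-1$ we also find all solutions $q=g/f$ with $g$ and $f$ entire of finite order. They form two explicit families. No terminating Hirota expansion in exponentials gives a time-dependent solution, and the only localized members of the two families are rational.
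\end{abstract}

\begin{highlights}
\item A shifted nonlocal NLS equation has conservation laws only if the reduction is consistent.
\item The equation with $\lambda=-1$ has no higher symmetries and fails the Painlev\'e test.
\item All its meromorphic solutions of finite order are determined.
\item It has no time-dependent Hirota $N$-soliton solution for any $N$.
\item Its localized solutions of finite order are rational and require $\sigma=-1$.
\end{highlights}

\maketitle

\section{The equation and the open problem}

Zhou and Yu \cite{ZY} considered the nonlocal nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{ZY}
iq_t=q_{xx}-2\sigma q^2\bar q(x_0-x,t_0+\lambda t),\qquad \lambda=\pm1,\quad \sigma=\pm1,\quad x_0,t_0\in\mathbb R .
\end{equation}
Pekcan \cite{P} showed that Eq.~\eqref{ZY} is a consistent reduction of the NLS system only when $\lambda=1$ and $t_0=0$, and that the one-soliton formula of Ref.~\cite{ZY} fails for $\lambda=-1$. This excludes one route to integrability and one candidate solution. Whether the equation is integrable for some other reason was left open in Ref.~\cite{P}. We obtain the following results.
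\begin{enumerate}
\item[i)] Among all shifted nonlocal NLS equations, with or without conjugation, only the consistent reductions have a nontrivial local conservation law or a symmetry of order at least three. Thus Eq.~\eqref{ZY} is integrable in either sense if and only if $\lambda=1$ and $t_0=0$ (Theorem~\ref{T1}).
\item[ii)] For $\lambda=-1$ the equation fails the Painlev\'e test. The poles of any meromorphic solution lie on parallel lines or on coaxial parabolas (Theorem~\ref{T2}).
\item[iii)] For $\lambda=-1$, every solution $q=g/f$ with $g,f$ entire of finite order is stationary or is obtained from a stationary solution of the local NLS equation by one explicit substitution (Theorems~\ref{T3} and~\ref{T4}). This class contains all quotients of polynomials, exponential sums and theta functions.
\item[iv)] For $\lambda=-1$, no quotient of finite sums of exponentials is a time-dependent solution. The localized solutions in iii) form two rational families, which exist only for $\sigma=-1$ (Theorem~\ref{T4}).
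\end{enumerate}

\section{Integrability of the shifted nonlocal reductions}

Let $\phi(x,t)=(\varepsilon_1x+x_0,\varepsilon_2t+t_0)$, $\varepsilon_j^2=1$, be different from the identity. Let $\Theta$ be either $q\mapsto\bar q\circ\phi$ or $q\mapsto q\circ\phi$. Put $s=-\varepsilon_2$ in the first case and $s=\varepsilon_2$ in the second. Setting $r=\Theta q$ in the first equation of the NLS system \cite{AKNS}
\[
iq_t=q_{xx}-2\sigma q^2r,\qquad ir_t=-r_{xx}+2\sigma r^2q
\]
gives
\begin{equation}\label{gen}
iq_t=q_{xx}-2\sigma q^2\,\Theta q .
\end{equation}

Denote by $u_n$, $n\in I$, the distinct expressions among $q\circ\phi^j$ and $\bar q\circ\phi^j$, $j\in\mathbb Z$. Define $n^\pm$ by $u_{n^\pm}=\Theta^{\pm1}u_n$, and note that $n^+\ne n$. Applying $\Theta^{\pm1}$ and conjugation to Eq.~\eqref{gen} repeatedly, we get the local system
\begin{equation}\label{chain}
u_{n,t}=a_n\,(u_{n,xx}-2\sigma u_n^2u_{n^+}),\qquad a_n=\pm i,\qquad a_{n^+}=s\,a_n .
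\end{equation}
There are three cases.
\begin{itemize}
\item[(A)] $\phi^2=\mathrm{id}$ and $s=-1$. Then \eqref{chain} is the NLS system with its conjugate. These are the consistent reductions of Refs.~\cite{AM,AMO,GP,P}.
\item[(B)] $\phi^2=\mathrm{id}$ and $s=1$. Then $n^{++}=n$ and $a_{n^+}=a_n$. This includes Eq.~\eqref{ZY} with $\lambda=-1$.
\item[(C)] $\phi^2\neq\mathrm{id}$. Then every orbit of $n\mapsto n^+$ is infinite. This includes Eq.~\eqref{ZY} with $\lambda=1$, $t_0\ne0$.
\end{itemize}

A differential function is a smooth function of $x$, $t$ and finitely many of the variables $u_n,u_{n,x},\dots$. These are treated as independent, with Wirtinger derivatives for conjugate pairs. Let $D$ and $D_t$ be the total derivatives in $x$ and $t$, the latter computed from \eqref{chain}. The right side of \eqref{chain} has linearization $\mathcal F=\Lambda D^2+B$, where $\Lambda=\mathrm{diag}(a_n)$ and the nonzero entries of $B$ are
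\[
B_{nn}=-4\sigma a_nu_nu_{n^+},\qquad B_{nn^+}=-2\sigma a_nu_n^2 .
\]

A \emph{symmetry} is a family $\eta=(\eta_n)$ of differential functions of bounded order with $D_t\eta=\mathcal F\eta$. Any symmetry of the scalar equation \eqref{gen} generates such a family under $\Theta$ and conjugation.

Put $\psi=\phi$ if $\varepsilon_2=1$ and $\psi=\phi^2$ if $\varepsilon_2=-1$. A differential function $\rho$ is a \emph{conserved density} if
\[
D_t\rho=D\mu+\nu\circ\psi-\nu
\]
for some differential functions $\mu,\nu$. The difference term allows for conserved quantities with memory in the delay case. The density is \emph{trivial} if $\rho$ itself has the form $D\mu+\nu\circ\psi-\nu+h(x,t)$.

\begin{theorem}\label{T1}
In case (A), Eq.~\eqref{gen} has a nontrivial conserved density and a symmetry of order three. In cases (B) and (C), every conserved density is trivial and every symmetry has order at most two.
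\end{theorem}

We use the symmetry approach of Mikhailov, Shabat and Yamilov \cite{MSY}. The answer in case (B) is to be expected from the work on two-component systems in Refs.~\cite{MSY,SW}, which does not cover the infinite chains of case (C). We treat both cases together.

\medskip\noindent\emph{Characteristics.}
The group $\Gamma$ generated by $\psi$ permutes the $u_n$ freely. Its action commutes with $D_t$, and with $D$ up to sign. For a density $\rho$ define the finite sums
\[
\gamma_n=\sum_{\beta\in\Gamma}\frac{\delta(\rho\circ\beta)}{\delta u_n}.
\]
They vanish for trivial $\rho$. Conversely, let $I_0$ contain one index from each orbit of $\Gamma$. By the homotopy formula \cite{O}, modulo trivial densities,
\[
\rho\equiv\int_0^1\sum_{n\in I}u_n\frac{\delta\rho}{\delta u_n}[yu]\,dy\equiv\int_0^1\sum_{n\in I_0}u_n\gamma_n[yu]\,dy .
\]
Hence $\rho$ is trivial exactly when $\gamma=0$. If $\rho$ is conserved, the identity $\delta(D_t\rho)/\delta u=(D_t+\mathcal F^\dagger)\,\delta\rho/\delta u$, summed over $\Gamma$, gives $D_t\gamma=-\mathcal F^\dagger\gamma$. In components,
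\begin{equation}\label{adj}
D_t\gamma_n+a_nD^2\gamma_n-4\sigma a_nu_nu_{n^+}\gamma_n-2\sigma a_{n^-}u_{n^-}^2\gamma_{n^-}=0 .
\end{equation}

In case (A) the density $q\,\Theta q$ is conserved, and the $q$-component of $\gamma$ is $\Theta q\neq0$. The modified KdV flow $\eta_n=u_{n,xxx}-6\sigma u_nu_{n^+}u_{n,x}$ is a symmetry. From now on we are in case (B) or (C).

\medskip\noindent\emph{Leading coefficients.}
Let $R=\sum_{j=0}^kR_jD^j$, with $R_k\ne0$, be the linearization of $\eta$ or of $\gamma$. Put $(\tilde\Lambda,\tilde B)=(\Lambda,B)$ for $\eta$ and $(\tilde\Lambda,\tilde B)=(-\Lambda,-B^{\mathsf T})$ for $\gamma$. Linearizing the equation for $\eta$ or $\gamma$ shows that $D_tR-(\tilde\Lambda D^2+\tilde B)R+R\mathcal F$ has order zero. For $m\ge1$ the coefficient of $D^m$ gives
\begin{equation}\label{coef}
D_tR_m=\tilde\Lambda R_{m-2}-R_{m-2}\Lambda+2\tilde\Lambda DR_{m-1}+\tilde\Lambda D^2R_m+\tilde BR_m-\sum_{j\ge0}\binom{m+j}{j}R_{m+j}D^jB .
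\end{equation}
Call the entry $(n,l)$ \emph{resonant} if $\tilde\Lambda_{nn}=a_l$. The first two terms on the right cancel in these entries. We shall use the fact that if $Dh$ contains no derivatives of the $u_n$, then $h$ depends only on $x$ and $t$.

The equations with $m=k+2$ and $m=k+1$ show that $R_k$ and $R_{k-1}$ have only resonant entries and that $R_k=C(t)$. Suppose $k\geq1$. The resonant entries of the equation with $m=k$ show that $R_{k-1}$ depends only on $x,t$, and that
\begin{equation}\label{comm}
(\tilde BC-CB)_{nl}=0\qquad\text{for resonant }(n,l).
\end{equation}
The square-free monomials in \eqref{comm} give $C_{nl}(u_nu_{n^+}-u_lu_{l^+})=0$. Hence
\begin{equation}\label{supp}
C_{nl}=0\quad\text{unless } l=n,\ \text{or } l=n^+ \text{ in case (B).}
\end{equation}

\medskip\noindent\emph{Conservation laws.}
For $\gamma$, resonance means $a_l=-a_n$, which fails for both exceptions in \eqref{supp}. So $k\ge1$ is impossible, and
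\[
\gamma_n=\sum_lC_{nl}(t)u_l+h_n(x,t),\qquad C_{nl}=0\ \text{ if }a_l=a_n .
\]
The quadratic terms of \eqref{adj} give $h_n=0$. The cubic terms give
\[
\sum_lC_{nl}a_lu_l^2u_{l^+}+2a_nu_nu_{n^+}\sum_lC_{nl}u_l+a_{n^-}u_{n^-}^2\sum_lC_{n^-l}u_l=0 .
\]
For $l\ne n,n^+$ the monomial $u_nu_{n^+}u_l$ occurs only once, so $C_{nl}=0$. The entry $C_{nn}$ is not resonant, and in case (B) neither is $C_{nn^+}$. In case (C) the monomial $u_{n^+}^2u_{n^{++}}$ gives $C_{nn^+}=0$. Thus $\gamma=0$ and $\rho$ is trivial.

\medskip\noindent\emph{Symmetries.}
Suppose $k\ge3$. In case (B) the diagonal entries of \eqref{comm} read $u_n^2C_{n^+n}=u_{n^+}^2C_{nn^+}$, so $C_{nn^+}=0$. By \eqref{supp}, $C$ is diagonal in both cases. Choose $n$ with $C_{nn}\not\equiv0$.

The equation with $m=k$ expresses the nonresonant entries of $R_{k-2}$ through $BC-CB$. The equation with $m=k-1$ shows that the resonant entries of $2\Lambda R_{k-2}-kCB$ depend only on $x,t$. So $R_{k-2}$ is a polynomial of degree at most two in the undifferentiated $u_l$, and
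\[
(R_{k-2})_{nn}=-2\sigma kC_{nn}u_nu_{n^+}+h(x,t).
\]
Now take the entry $(n,n)$ of the equation with $m=k-2\ge1$. It says that
\begin{equation}\label{obs}
2\sigma kC_{nn}D_t(u_nu_{n^+})+[B,R_{k-2}]_{nn}
\end{equation}
is a total $x$-derivative plus a polynomial of degree at most two in the undifferentiated $u_l$. Modulo total $x$-derivatives,
\[
D_t(u_nu_{n^+})\equiv-(a_n+a_{n^+})u_{n,x}u_{n^+,x}-2\sigma a_nu_n^2u_{n^+}^2-2\sigma a_{n^+}u_nu_{n^+}^2u_{n^{++}} .
\]
In case (B) the first term makes the variational derivative of \eqref{obs} of order two, which is a contradiction. In case (C) the quartic part of \eqref{obs}, which has order zero, must vanish. But every term of $[B,R_{k-2}]_{nn}$ is divisible by $u_n^2$ or $u_{n^-}^2$, so nothing cancels $u_nu_{n^+}^2u_{n^{++}}$. This proves Theorem~\ref{T1}.

Isolated solitons can still exist in case (C). For real $k\neq0$, the function $q=ke^{-ik^2t}\,\mathrm{sech}\,k(x-x_0/2)$ solves Eq.~\eqref{ZY} with $\lambda=1$ exactly when $e^{ik^2t_0}=-\sigma$.

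\section{Singularities of the equation with $\lambda=-1$}

From now on $\lambda=-1$. As in Refs.~\cite{AMO,P}, we remove the shifts by setting $X=x-x_0/2$ and $T=t-t_0/2$. Let $q\not\equiv0$ be a solution that extends meromorphically to $\mathbb C^2$, and put
\begin{equation}\label{real}
\tau=-iT,\qquad u(X,\tau)=q(x,t),\qquad v(X,\tau)=\sigma\,\overline{u(-\bar X,\bar\tau)} .
\end{equation}
Equation \eqref{ZY} and its reflected conjugate become
\begin{equation}\label{sys}
u_\tau=u_{XX}-2u^2v,\qquad v_\tau=v_{XX}-2v^2u .
\end{equation}
Until Section~5 we consider arbitrary meromorphic solutions of \eqref{sys} with $W=uv\not\equiv0$, without imposing \eqref{real}.

We need some facts about the stationary system
\begin{equation}\label{ode}
F''=2F^2G,\qquad G''=2G^2F,\qquad \Phi=FG\not\equiv0 .
\end{equation}
It has the first integrals $E=F'G'-\Phi^2$ and $M=F'G-FG'$, and
\begin{equation}\label{wp}
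\Phi''=6\Phi^2+2E,\qquad \Phi'^2=4\Phi^3+4E\Phi+M^2,\qquad \frac{F'}{F}=\frac{\Phi'+M}{2\Phi}.
\end{equation}
So $\Phi$ is a constant or a translate of a possibly degenerate Weierstrass function. The functions $F$ and $G$ solve the Lam\'e equation $y''=2\Phi y$ and are meromorphic of order at most two. If $E=M=0$, then
\begin{equation}\label{rat}
F(z)=\frac{\kappa}{z+b},\qquad G(z)=\frac{\kappa^{-1}}{z+b}.
\end{equation}

\begin{theorem}\label{T2}
The functions $u$ and $v$ have the same pole curves. These are level curves $z=z_j$ of a single function
\begin{equation}\label{z}
z=X\qquad\text{or}\qquad z=(X-X_*)^2+6\tau ,\quad X_*\in\mathbb C .
\end{equation}
At a generic point of such a curve, with a constant $\kappa_j\ne0$,
\begin{equation}\label{laurent}
u=\frac{\kappa_jz_X}{z-z_j}+O\big((z-z_j)^2\big),\qquad v=\frac{\kappa_j^{-1}z_X}{z-z_j}+O\big((z-z_j)^2\big).
\end{equation}
\end{theorem}

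\noindent\emph{Orders of the poles.}
Let $u$ and $v$ have orders $\ell_1$ and $\ell_2$ along an irreducible curve, with at least one of them negative. We use
\begin{equation}\label{logd}
2W=\frac{u_{XX}-u_\tau}{u}=\frac{v_{XX}-v_\tau}{v}.
\end{equation}
If the curve is $\tau=\mathrm{const}$, then $2W$ has at most a simple pole on it, with residue $-\ell_1=-\ell_2\neq0$. This gives $2\ell_1=-1$, which is impossible.

So the curve is locally $\chi=X-\xi(\tau)=0$, and the coefficient of $\chi^{-2}$ in $2W$ is $\ell_1(\ell_1-1)=\ell_2(\ell_2-1)\ne0$. Then $\ell_1+\ell_2=-2$. Hence $\ell_1=\ell_2=-1$ and $W=\chi^{-2}+\cdots$.

\medskip\noindent\emph{The Painlev\'e test.}
We follow Weiss, Tabor and Carnevale \cite{WTC}; for equations of Ginzburg--Landau type see Cariello and Tabor \cite{CT}. Write locally $u=we^\theta$ and $v=we^{-\theta}$. Then
\begin{equation}\label{polar}
w_\tau=w_{XX}+\theta_X^2w-2w^3,\qquad \theta_\tau=\theta_{XX}+2\theta_X\frac{w_X}{w}.
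\end{equation}
Insert $w=\chi^{-1}+\sum_{j\ge0}w_j(\tau)\chi^j$ and $\theta=\sum_{j\ge0}\theta_j(\tau)\chi^j$. The orders $\chi^{-1},\chi^0,\chi^1$ of the second equation give
\[
\theta_1=0,\qquad \theta_0'=-2\theta_2,\qquad (\xi'+2w_0)\theta_2=0 .
\]
The orders $\chi^{-2},\dots,\chi^1$ of the first equation give
\[
w_0=-\frac{\xi'}{6},\qquad w_1=-w_0^2,\qquad w_2=4w_0^3-\frac{w_0'}{4},\qquad \theta_2^2=2w_0(12w_0^3-w_0').
\]
Thus $w_0\theta_2=0$, and the last relation forces $\theta_2=0$. We arrive at
\begin{equation}\label{compat}
\theta_0'=0,\qquad \xi'\,(3\xi''-\xi'^3)=0 .
\end{equation}
Neither $\theta_0$ nor $\xi$ is arbitrary, so the Painlev\'e test fails.

If $\xi'=0$, the curve is a line and $w_0=w_1=w_2=0$. Otherwise \eqref{compat} gives $d(1/\xi')/d\xi=-1/3$, so $(\xi-X_*)^2+6\tau$ is constant for some $X_*$. In that case $w_0=1/(2(\xi-X_*))$, $w_1=-w_0^2$ and $w_2=w_0^3$. In both cases
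\[
w=\frac{z_X}{z-z_j}+O(\chi^3),\qquad \theta=\theta_0+O(\chi^3).
\]
This is \eqref{laurent} with $\kappa_j=e^{\theta_0}$, except that $z$ may so far depend on the curve.

\medskip\noindent\emph{Distinct pole curves do not meet.}
By translation it suffices to consider the pole curves through the origin. There are finitely many. They have equations $h_j=0$, where $h_j=X$ or $h_j=X^2-2X_jX+6\tau$. Near the origin,
\[
u=\sum_j\kappa_j\,\partial_X\log h_j+\tilde u,\qquad v=\sum_j\kappa_j^{-1}\partial_X\log h_j+\tilde v ,
\]
with $\tilde u,\tilde v$ holomorphic.

Apart from the parabola $X^2+6\tau=0$, each curve is a graph $X=c_j\tau+O(\tau^2)$, and the slopes $c_j$ are distinct. As $\tau\to0$, locally uniformly in $y\ne c_j$,
\[
\tau u(\tau y,\tau)\to F(y)=\sum\frac{\kappa_j}{y-c_j},\qquad \tau v(\tau y,\tau)\to G(y)=\sum\frac{\kappa_j^{-1}}{y-c_j},
\]
where the sums run over the graphs. At these points $u_\tau$ and $v_\tau$ are $O(\tau^{-2})$. So, if there is any graph, $(F,G)$ solves \eqref{ode}. Letting $y\to\infty$ gives $E=M=0$, and by \eqref{rat} there is only one graph.

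Suppose that both a graph $h_1=0$ and the parabola $X^2+6\tau=0$ occur. By \eqref{laurent}, $\kappa_1\partial_X\log h_1+\tilde u$ vanishes on the parabola. But this function is unbounded there near the origin, since $h_1(0)=0$ and $\partial_Xh_1(0)\neq0$. This is a contradiction.

In $\mathbb C^2$, a line $X=\mathrm{const}$ meets all our parabolas, and two parabolas with different $X_*$ meet each other. So one function $z$ serves for all pole curves. This proves Theorem~\ref{T2}.

\section{Classification of the Hirota solutions}

We say that a meromorphic function on $\mathbb C^2$ has \emph{finite order} if it equals $g/f$, where $g$ and $f$ are entire and bounded by $\exp\big(K(1+|X|+|\tau|)^K\big)$ for some $K$.

Both functions \eqref{z} satisfy $z_\tau=3z_{XX}$ and $z_{X\tau}=z_{XXX}=0$. Therefore
\begin{equation}\label{key}
(\partial_X^2-\partial_\tau)\big(z_XF(z)\big)=z_X^3F''(z),
\end{equation}
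and every solution of \eqref{ode} gives a solution of \eqref{sys} of finite order,
\begin{equation}\label{ansatz}
u=z_XF(z),\qquad v=z_XG(z).
\end{equation}
This substitution is known. Clarkson and Mansfield \cite{CM} obtained it for the scalar cubic heat equation from a nonclassical symmetry. See also Ref.~\cite{NB} and, for two-component systems, Ref.~\cite{KS}. We prove that it gives all solutions.

\begin{theorem}\label{T3}
Every meromorphic solution of \eqref{sys} of finite order with $uv\not\equiv0$ has the form \eqref{ansatz}, with $z$ as in \eqref{z} and $(F,G)$ a solution of \eqref{ode}.
\end{theorem}

Laurent expansions have been combined with Nevanlinna theory to classify meromorphic travelling waves, by Eremenko \cite{E} and, for Ginzburg--Landau equations, by Conte, Musette, Ng and Wu \cite{CMNW}. Those works treat ordinary differential equations. Here no reduction to one variable is assumed.

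\medskip\noindent\emph{Reduction to rational $W$.}
Let $m(r,h)$ be the mean of $\log^+|h|$ over the sphere of radius $r$ in $\mathbb C^2$. Call $h$ \emph{small} if $m(r,h)=O(\log r)$ outside a set of radii of finite measure. Small functions form a ring containing the rational functions, and a small entire function is a polynomial.

By the lemma on the logarithmic derivative in several variables \cite{V,Li}, $\partial^\alpha h/h$ is small for every $h\not\equiv0$ of finite order and every multi-index $\alpha$. By \eqref{logd}, $W$ is small. Hence so is every product $\partial^\alpha u\,\partial^\beta v$.

In particular, $J=u_Xv-uv_X=2W\theta_X$ is small. It has no poles, because $\theta_X=O(\chi^2)$ at each pole curve. So $J$ is a polynomial.

Take $z$ from Theorem~\ref{T2}, with $z=X$ if there are no poles. For the two cases of \eqref{z} define, respectively,
\[
\mathcal L=\partial_\tau,\qquad \mathcal L=(X-X_*)^2\partial_\tau-3(X-X_*)\partial_X+3 .
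\]
The meromorphic functions annihilated by $\mathcal L$ are exactly those of the form $z_XF(z)$. The vector field in $\mathcal L$ is tangent to the level curves of $z$. By \eqref{laurent}, $\mathcal Lu$ and $\mathcal Lv$ therefore vanish to at least second order on each pole curve. It follows that $v\,\mathcal Lu$, $u\,\mathcal Lv$ and $\mathcal Lu\,\mathcal Lv$ are entire. They are small, so they are polynomials.

If $\mathcal Lu=0$, then $u=z_XF(z)$. By \eqref{key} and \eqref{sys}, $v=z_XG(z)$ with $G=F''/(2F^2)$, and \eqref{ode} holds. The case $\mathcal Lv=0$ is the same. In the remaining case
\[
W=\frac{(v\,\mathcal Lu)(u\,\mathcal Lv)}{\mathcal Lu\,\mathcal Lv}
\]
is rational. So we may assume that $W$ is rational. Then there are finitely many pole curves, say $N\geq0$, and by \eqref{laurent}
\[
W=W_0+\Pi,\qquad \Pi=\sum_{j=1}^N\frac{z_X^2}{(z-z_j)^2},
\]
where $W_0$ is a polynomial.

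\medskip\noindent\emph{The rational case.}
Give $X$ degree $1$ and $\tau$ degree $2$. Expanding a rational function $h(yX,y^2\tau)$ as $y\to\infty$ decomposes $h$ into homogeneous rational components $h_k$ of degree $k$. Write $O_k$ for a rational function of degree at most $k$. The derivatives $\partial_X$ and $\partial_\tau$ lower degrees by at least $1$ and $2$. A polynomial of negative degree is zero.

The function $P=\theta_X=J/(2W)$ is rational, and \eqref{polar} gives
\begin{equation}\label{PW}
P^2=2W+\delta,\qquad P_\tau=\Big(P_X+P\frac{W_X}{W}\Big)_X ,
\end{equation}
where
\[
\delta=\frac{w_\tau-w_{XX}}{w}=\frac{W_\tau-W_{XX}}{2W}+\frac{W_X^2}{4W^2}=O_{-2}.
\]

Suppose first that $W_0=0$. Then $W=O_{-2}$, so $J^2=4W^2(2W+\delta)$ has negative degree and $J=0$. By \eqref{polar}, $\theta$ is constant. Thus $u^2$ is a constant multiple of $W$, and $u$ is small. The entire function $u-\sum\kappa_jz_X/(z-z_j)$ is then a polynomial. It has negative degree, so it is zero. Hence $\mathcal Lu=0$, a case already treated.

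Now let $W_0\ne0$. By \eqref{PW}, $P$ has degree $d\ge0$ and $2W=P^2(1+O_{-2d-2})$. The second equation of \eqref{PW} becomes
\[
P_\tau-3P_{XX}=O_{-d-4}.
\]
So every component $P_k$ with $k\ge-d-1$ solves the heat equation $h_\tau=3h_{XX}$.

A rational solution of the heat equation is a polynomial. Indeed, along a pole curve $\tau=\mathrm{const}$ the left side has a pole of strictly higher order than the right side, and along any other pole curve the reverse is true. Therefore
\[
P=p+\pi,\qquad p_\tau=3p_{XX},\qquad \pi=O_{-d-2},
\]
with $p$ a polynomial of degree $d$. The polynomial $2W_0-p^2=2p\pi+\pi^2-\delta-2\Pi$ has negative degree, so
\[
2W=p^2+2\Pi .
\]
It follows that $\delta=2p_{XX}/p+O_{-2d-4}$. The first equation of \eqref{PW} now gives $p\pi=\Pi+p_{XX}/p+O_{-2d-4}$. Hence
\begin{equation}\label{J}
J=(p^2+2\Pi)(p+\pi)=p^3+p_{XX}+3p\Pi+O_{-d-4}.
\end{equation}
The component of degree $d-2$ of the polynomial $J-p^3-p_{XX}$ is therefore
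\[
\frac{3Np_d}{X^2}\qquad\text{or}\qquad\frac{12NX^2p_d}{(X^2+6\tau)^2}.
\]
If $N\geq1$, this forces $p_d$ to have a multiple zero in $X$ for each $\tau\ne0$. But Euler's identity and the heat equation give
\[
6\tau\,\partial_X^2p_d+X\partial_Xp_d=d\,p_d .
\]
For $\tau\ne0$ this is a nonsingular linear equation of second order in $X$, so a multiple zero implies $p_d=0$. This contradiction shows that $N=0$.

Now $2W=p^2$ and $\delta=2p_{XX}/p$ exactly, and \eqref{J} gives $J=p^3+p_{XX}$. On the other hand,
\[
J^2=4W^2(2W+\delta)=p^6+2p^3p_{XX}.
\]
So $p_{XX}=0$. Then $p_\tau=0$ and $P=p=c_1X+c_0$, and \eqref{polar} gives $\theta_\tau=3c_1$. Thus
\[
u=\mathrm{const}\cdot(c_1X+c_0)\exp\big(\tfrac12c_1X^2+c_0X+3c_1\tau\big).
\]
This has the form $z_XF(z)$, with $z=X$ if $c_1=0$ and $X_*=-c_0/c_1$ otherwise. As before, \eqref{key} gives \eqref{ansatz} and \eqref{ode}. This proves Theorem~\ref{T3}.

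\section{Solitons of the equation with $\lambda=-1$}

We now impose \eqref{real}. Recall that $X=x-x_0/2$ and $T=t-t_0/2$.

\begin{theorem}\label{T4}
Let $\lambda=-1$. The nonzero solutions $q=g/f$ of Eq.~\eqref{ZY} with $g,f$ entire of finite order are exactly
\begin{align}
&q=F(X), && F''(z)=2\sigma F(z)^2\,\overline{F(-\bar z)},\label{I}\\
&q=2(X-ia)\,F\big((X-ia)^2-6iT\big),\quad a\in\mathbb R, && F''(z)=-2\sigma F(z)^2\,\overline{F(\bar z)},\label{II}
\end{align}
where $F\not\equiv0$ is meromorphic. Moreover, the following statements hold.
\begin{itemize}
\item[(a)] Such a solution satisfies $q(x,t_0/2)\to0$ as $x\to\pm\infty$ if and only if $\sigma=-1$ and $q$ is one of
\begin{equation}\label{sol}
q_1=\frac{\kappa}{X-ia},\qquad q_2=\frac{2\kappa(X-ia)}{(X-ia)^2-6iT+b},\qquad |\kappa|=1,\quad a,b\in\mathbb R .
\end{equation}
\item[(b)] If $g$ and $f$ are finite sums of exponentials $e^{kx+\omega t}$, $k,\omega\in\mathbb C$, with polynomial coefficients, then $q_t=0$ or $q=q_2$. If the coefficients are constant, then $q_t=0$.
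\end{itemize}
\end{theorem}

For $z=X$, condition \eqref{real} says that $G(z)=\sigma\overline{F(-\bar z)}$, which gives \eqref{I}. For quadratic $z$, the function $v$ in \eqref{ansatz} vanishes on exactly one line $X=\mathrm{const}$, namely $X=X_*$. By \eqref{real} it also vanishes on $X=-\bar X_*$. So $X_*=ia$ with $a$ real, and $G(z)=-\sigma\overline{F(\bar z)}$. This gives \eqref{II}. The converse follows from \eqref{key} and the description of the solutions of \eqref{ode}.

For (a), decay of $q$ at $T=0$ means that $F$ and $G$ tend to zero along the curve $z=X$ or $z=(X-ia)^2$ as $X\to+\infty$. By \eqref{ode}, so do $F''$ and $G''$. Consider arcs of this curve of unit length, with ends $\zeta_1,\zeta_2$ tending to infinity. Then $|\zeta_2-\zeta_1|\to1$, and
\[
F'(\zeta_1)(\zeta_2-\zeta_1)=F(\zeta_2)-F(\zeta_1)-\int_{\zeta_1}^{\zeta_2}(\zeta_2-\zeta)F''(\zeta)\,d\zeta\longrightarrow0 .
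\]
So $F'\to0$, and likewise $G'\to0$. Hence $E=M=0$ and \eqref{rat} holds. The relation between $F$ and $G$ then requires $|\kappa|^2=-\sigma$, with $b$ imaginary in case \eqref{I} and real in case \eqref{II}. This gives \eqref{sol}, and both functions there do decay.

For (b), suppose that $q$ has the form \eqref{II}. For generic fixed $\tau$, the functions $u$ and $v$ have order at most $1$ in $X$. So $F$, $G$ and $\Phi$ have order at most $1/2$ in $z$. The function $\Phi$ is not constant, since otherwise $F''=2\Phi F$ would give $F$ order $1$. It is not periodic either, since a nonconstant periodic meromorphic function has order at least $1$. By \eqref{wp}, $\Phi=(z+b)^{-2}$ and $E=M=0$, so $q=q_2$. Finally, $q_2$ is not a quotient of exponential sums with constant coefficients, because distinct exponentials in $t$ are linearly independent over the polynomials. This proves Theorem~\ref{T4}.

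A terminating Hirota expansion \cite{H} built from exponentials has the form in (b). So the failure found in Ref.~\cite{P} cannot be repaired by changing the bilinear form, adding terms or increasing the number of solitons.

The solutions \eqref{sol} decay only like $1/|x|$. The solution $q_1$ is regular when $a\ne0$. The denominator of $q_2$ equals $X^2-a^2+b-2i(aX+3T)$, so $q_2$ is regular on the whole real plane exactly when $b>a^2$. For $a\ne0$ and $b<a^2$ it is smooth at $T=0$ and blows up at $T=\pm|a|\sqrt{a^2-b}/3$.

\section{Conclusion}

We have answered the integrability question of Ref.~\cite{P} in the negative. For the whole family \eqref{gen}, consistency with the NLS system is necessary as well as sufficient for the existence of nontrivial local conservation laws and of higher symmetries. In particular, unless $\lambda=1$ and $t_0=0$, Eq.~\eqref{ZY} has no Lax pair that generates nontrivial local conservation laws, as the Lax pair of the NLS system does.

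For $\lambda=-1$ the equation also fails the Painlev\'e test, and its meromorphic solutions of finite order are exactly \eqref{I} and \eqref{II}. They include no exponentially localized soliton. The only localized ones are the rational functions \eqref{sol}.

Finite order is not needed in Theorem~\ref{T2}. We do not know whether it can be dropped from Theorem~\ref{T3}, and we have not classified the meromorphic solutions for $\lambda=1$, $t_0\ne0$.

\end{document}
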